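# On the Decidability of Reachability in Parametric Continuous-Time Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers continuous-time Markov chains in which some rates are unknown parameters. We ask whether the parameters can be chosen so that a timed reachability probability meets a threshold. In discrete time, the corresponding problem lies in ETR, and in P for a fixed number of parameters. We prove that in continuous time it is undecidable. For the probability of occupying a target at a given time, one parameter and one fixed chain suffice. For the probability of reaching a target before a deadline, two parameters suffice, and one does not if Schanuel's conjecture holds. Both undecidability results cover all four comparison operators. Furthermore, we show that acyclic chains capture the existential theory of the real exponential field, and that approximate synthesis has the same upper bounds as synthesis in discrete time.

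## 1 Introduction

Continuous-time Markov chains (CTMCs) underlie much of reliability analysis, performance evaluation and stochastic chemical kinetics. Their transitions carry rates, which are often unknown or left for a designer to choose. *Parametric* CTMCs (pCTMCs) [6, 11] therefore allow variables in place of rates. One variable may label many transitions, as when identical components share a repair rate.

Two kinds of timed reachability are basic to CTMC model checking [2, 3]. *Transient* reachability is the event of being in a target state at time $t$. *Time-bounded* reachability is the event of visiting one by time $t$. A typical synthesis question reads: "Is there a repair rate for which the system is operational at time $t$ with probability above $\frac12$?"

For discrete-time models, Winkler, Junges, Pérez and Katoen [22] show that the existential theory of the reals (ETR) governs parameter synthesis. Their synthesis problems all lie in ETR, and several are complete for it. For Markov chains with a fixed number of parameters, polynomial time suffices [12]. In continuous time the available methods are approximate. To our knowledge, it was open whether the exact problem is decidable.

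We show that it is not, even if every rate is a constant or a parameter. Table 1 collects the results.

- With one parameter, the integer times at which a fixed chain can meet a transient threshold can form any recursively enumerable set (Theorem 9).
- Time-bounded reachability is undecidable with two parameters and a fixed number of states (Theorem 15). With one parameter it is decidable under Schanuel's conjecture (Theorem 18).
- For acyclic chains, transient reachability with a non-strict threshold is complete for ETR with exponentiation (Theorem 14).
- With an error tolerance given in unary, both problems lie in ETR, and in P for a fixed number of parameters. No bound on the rates is needed (Theorem 19).

The main technical step stores an arbitrary tuple of integers in one real number $y$. The tuple is read back by a polynomial in $y$, $\sin y^k$ and $\cos y^k$. This has to be done without nested sines and without the constant $\pi$, since the matrix exponentials that we use offer neither.

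**Related work.** Aziz *et al.* [2] prove that timed reachability is decidable for CTMCs without parameters. Approximate synthesis over bounded regions is treated by Han *et al.* [11] and Češka *et al.* [6], and for Markov automata by van de Glind *et al.* [10]. Ilie and Worrell [13] place parameters in the time bounds. Majumdar *et al.* [16] study non-determinism with known rates. Both obtain decidability results under Schanuel's conjecture.

The continuous Skolem and Positivity problems [5, 8] concern the zeros and signs of $u^\top e^{xB}v$. Our first theorem makes the sign problem for $u^\top e^{A+xB}v$ undecidable. It says nothing about the case $A=0$.

Encoding Diophantine equations with sines goes back to Richardson [19]. The closest result that we know is due to Laczkovich [14]. He removes $\pi$ from the one-variable encoding, but uses the nested functions $\sin(x\sin x^n)$. Simulating a signed linear system by a stochastic one is a familiar technique, see e.g. [1, 16]. Our parametric version of it plays the role that Chonev's trick [7] plays in [22].

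## 2 Preliminaries

We let $\bowtie$ range over $\{<,\le,\ge,>\}$. The all-ones vector is $\mathbf 1$, the indicator vector of a set $T$ is $\mathbf 1_T$, and $e_s$ is a unit vector. A *pencil* is a square matrix whose entries are affine forms in the parameters, with rational coefficients.

### 2.1 Parametric continuous-time Markov chains

**Definition 1 (pCTMC).** A pCTMC $\mathcal C=(S,X,s_\iota,R)$ consists of a finite set $S$ of states, parameters $X=\{x_1,\dots,x_k\}$, an initial state $s_\iota$, and rates $R(s,s')$ for $s\ne s'$. Each rate is an affine form in $X$ with non-negative rational coefficients. The pCTMC is *simple* if each rate is a constant or a single parameter.

The *generator* $Q(x)$ is the pencil with off-diagonal entries $R(s,s')$ and zero row sums. Following [22], we use the *well-defined* parameter space $\mathcal P^{\mathrm{wd}}=[0,\infty)^k$ and the *graph-preserving* space $\mathcal P^{\mathrm{gp}}=(0,\infty)^k$. Each $x\in\mathcal P^{\mathrm{wd}}$ yields a CTMC $\mathcal C[x]$, with
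$$\Pr\nolimits_{\mathcal C[x]}(\lozenge^{=t}T)=e_{s_\iota}^\top e^{tQ(x)}\mathbf 1_T .$$
The probability $\Pr_{\mathcal C[x]}(\lozenge^{\le t}T)$ is given by the same formula after making $T$ absorbing. For every generator, $0$ is a semisimple eigenvalue and all other eigenvalues have negative real part.

**Remark 2.** Every pCTMC can be made simple. First rescale the parameters by a common factor, so that each rate is $a+\sum_i b_ix_i$ with $b_i\in\mathbb N$. This leaves both parameter spaces unchanged. Then replace each state by more than $\max\sum_i b_i$ copies. For a transition from $s$ to $s'$, give each copy of $s$ one transition of rate $a$ and $b_i$ transitions of rate $x_i$, leading to distinct copies of $s'$. Forgetting the copy index recovers the original process. Acyclicity is preserved, and the number of states does not depend on the constants $a$.

### 2.2 Diophantine sets and theories of the reals

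We use three classical results.

- **The Davis–Putnam–Robinson–Matiyasevich (DPRM) theorem [17].** For every recursively enumerable (r.e.) set $E$ of positive integers, there is a polynomial $P\in\mathbb Z[t,a_1,\dots,a_m]$ such that a positive integer $t$ lies in $E$ iff $P(t,a)=0$ for some $a\in\mathbb Z^m$.
- **Lindemann–Weierstrass [4].** The exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. Hence the sign of a real sum $\sum_i\alpha_ie^{\mu_i}$ with algebraic $\alpha_i,\mu_i$ is computable.
- **Richardson's zero test [20].** Consider a square system of equations that are rational polynomials in the variables and their exponentials. Let a non-singular complex solution be given by an isolating approximation. Under Schanuel's conjecture, one can decide whether a further such polynomial vanishes at this solution.

ETR is the class of problems that reduce in polynomial time to the existential theory of $(\mathbb R,+,\cdot,0,1,<)$. Sentences with a fixed number of variables and densely encoded polynomials can be decided in polynomial time [18]. Adding $\exp$ to the language defines $\mathrm{ETR}_{\exp}$. Its problems are decidable under Schanuel's conjecture [15].

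## 3 Problem landscape

**Decision problems.** The input is a simple pCTMC $\mathcal C$, a target set $T$ and a rational time $t>0$. For $*\in\{\mathrm{wd},\mathrm{gp}\}$, define
$$\exists\mathrm{Trans}^{\bowtie}_*\iff\exists x\in\mathcal P^*.\ \Pr\nolimits_{\mathcal C[x]}(\lozenge^{=t}T)\bowtie\tfrac12,$$
$$\exists\mathrm{Reach}^{\bowtie}_*\iff\exists x\in\mathcal P^*.\ \Pr\nolimits_{\mathcal C[x]}(\lozenge^{\le t}T)\bowtie\tfrac12 .$$
The *gap version* of either problem also receives an integer $1/\varepsilon$ in unary. It is promised that the constraint is either unsatisfiable or satisfiable with margin $\varepsilon$.

| | One parameter | Fixed number $\ge2$ | Arbitrary number |
|---|---|---|---|
| $\exists\mathrm{Trans}^{\bowtie}$ | undecidable [Thm. 9] | undecidable | undecidable |
| $\exists\mathrm{Reach}^{\bowtie}$ | decidable under Schanuel's conjecture [Thm. 18] | undecidable [Thm. 15] | undecidable |
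| $\exists\mathrm{Trans}^{\le/\ge}$, acyclic | in $\mathrm{ETR}_{\exp}$ | in $\mathrm{ETR}_{\exp}$ | $\mathrm{ETR}_{\exp}$-complete [Thm. 14] |
| Gap versions | in P [Thm. 19] | in P [Thm. 19] | in ETR [Thm. 19] |

*Table 1. Timed reachability in simple pCTMCs. Every entry holds for both parameter spaces.*

**Proposition 3.** *The problems with strict comparison are r.e. On acyclic pCTMCs, all the problems are in $\mathrm{ETR}_{\exp}$.*

*Proof.* The probabilities are computable continuous functions of $x$. For a strict comparison it therefore suffices to search through rational $x$.

In an acyclic chain with $n$ states, the eigenvalues $\mu_i$ of $tQ(x)$ are its diagonal entries. Put $\chi(z)=\prod_i(z-\mu_i)$. Quantify over a polynomial $r$ of degree below $n$, subject to the following conditions for all $i$ and all $j<n$:
$$\chi(\mu_i)=\dots=\chi^{(j)}(\mu_i)=0\ \Longrightarrow\ r^{(j)}(\mu_i)=\exp(\mu_i).$$
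By Hermite interpolation such an $r$ exists, and $e^{tQ(x)}=r(tQ(x))$. With auxiliary variables, the resulting sentence has polynomial size. ∎

## 4 The expressiveness of pCTMCs

We first identify functions whose sign a pCTMC can test.

**Definition 4.** A *pencil function* has the form $h(t,x)=u^\top e^{tM(x)}v$, with a pencil $M$ and rational vectors $u,v$. It is *triangular* if $M$ is upper triangular, and *normalised* if $h(0,x)=u^\top v=1$.

**Lemma 5.** *Pencil functions form a $\mathbb Q$-algebra that is closed under $h\mapsto t\,\partial_th$. It contains $t\ell$, $e^{t\ell}$, $\sin t\ell$ and $\cos t\ell$ for every rational affine form $\ell(x)$. The triangular ones form a subalgebra containing $t\ell$ and $e^{t\ell}$.*

*Proof.* Sums are realised by block-diagonal matrices, and products by $M\otimes I+I\otimes M'$. Both constructions preserve triangularity. The listed functions are entries of $e^{tM}$ for
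$$M=\begin{pmatrix}0&\ell\\0&0\end{pmatrix},\qquad M=(\ell),\qquad M=\begin{pmatrix}0&\ell\\-\ell&0\end{pmatrix}.$$
Finally, the upper right block of $\exp\left(t\left(\begin{smallmatrix}M&M\\0&M\end{smallmatrix}\right)\right)$ is $tMe^{tM}$. ∎

**Lemma 6.** *Let $h$ be a normalised pencil function. For every sufficiently large integer $\beta$, there are a pCTMC $\mathcal C$ and a target $T$ with*
$$\Pr\nolimits_{\mathcal C[x]}(\lozenge^{=t}T)=\tfrac12+\tfrac12e^{-\Lambda t}h(t,x),\qquad\Lambda=\beta(1+x_1+\dots+x_k).$$
*If $h$ is triangular, then $\mathcal C$ is acyclic.*

*Proof.* Let $M$ have dimension $d$, and put $w=e^{tM}v$. Define $z_0=u^\top w$, $z_i=w_i+1-v_i$ for $1\le i\le d$, and $z_{d+1}=1$. Then $z(0)=\mathbf 1$. Since $w_i=z_i-(1-v_i)z_{d+1}$, the vector $z$ solves a linear differential equation whose matrix is a pencil. This pencil is upper triangular if $M$ is. We may thus assume that $h=e_0^\top e^{tM}\mathbf 1$.

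Write $M=\sum_{l=0}^kx_lM^{(l)}$ with $x_0=1$. Take $\beta$ so large that all the numbers
$$\delta_{il}=\beta-M^{(l)}_{ii}-\sum_{j\ne i}|M^{(l)}_{ij}|$$
are non-negative. The states are the pairs $(i,\sigma)$ with $\sigma=\pm1$, and two absorbing states $(*,\pm1)$. For each $l$, the state $(i,\sigma)$ has

- rate $|M^{(l)}_{ij}|\,x_l$ to $(j,\sigma\operatorname{sgn}M^{(l)}_{ij})$, for each $j\ne i$ with $M^{(l)}_{ij}\ne0$, and
- rate $\frac12\delta_{il}x_l$ to each of the two absorbing states.

Rates with the same endpoints are added. The exit rate of $(i,\sigma)$ is then $\Lambda-M_{ii}$.

Let $g(t)=e^{t(M-\Lambda I)}\mathbf 1$. Consider the function with value $\sigma g_i(t)$ at $(i,\sigma)$ and value $\sigma$ at $(*,\sigma)$. It solves the backward equation of the chain, because the contributions of the two absorbing states cancel. At $t=0$ it equals the sign of the state. Starting in $(0,+1)$, the expected sign at time $t$ is therefore $e^{-\Lambda t}h(t,x)$. Let $T$ consist of the states of sign $+1$. ∎

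**Example 7.** Take a directed cycle on the states $0,1,2,3$, with every rate equal to $x$. From state $0$, the probability of being in $\{0,1\}$ at time $t$ is $\frac12+\frac12e^{-tx}(\cos tx+\sin tx)$. So the feasible region has infinitely many components, which cannot happen for a semi-algebraic set.

Rates depend linearly on $x$. The next lemma nevertheless gives access to many powers of one variable.

**Lemma 8.** *If $H(t,x_1,\dots,x_{N-1})$ is a pencil function, then so is*
$$g(t,x)=\sum_{y\in\mathbb C:\ y^N=x}H(t,y,y^2,\dots,y^{N-1}),$$
*where roots are counted with multiplicity.*

*Proof.* Let $H=u^\top\exp\bigl(t\sum_{l=0}^{N-1}x_lM^{(l)}\bigr)v$ with $x_0=1$. Let $C_x$ be the companion matrix of $y^N-x$. For $l<N$, all entries of $C_x^l$ lie in $\{0,1,x\}$. Hence $\widehat M=\sum_lM^{(l)}\otimes C_x^l$ is a pencil in $x$. For $x\ne0$, diagonalising $C_x$ gives
$$g(t,x)=\sum_{i=1}^N(u\otimes e_i)^\top e^{t\widehat M}(v\otimes e_i).$$
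The identity extends to $x=0$ by continuity. ∎

## 5 The complexity of transient reachability

**One parameter.** The main result of this section is the following.

**Theorem 9.** *For every r.e. set $E$ of positive integers, there are a simple pCTMC $\mathcal C$ with one parameter and a target $T$ such that, for every integer $t\ge1$:*

- *if $t\notin E$, then $\Pr_{\mathcal C[x]}(\lozenge^{=t}T)>\frac12$ for all $x\ge0$;*
- *if $t\in E$, then $\Pr_{\mathcal C[x]}(\lozenge^{=t}T)<\frac12$ for arbitrarily large rational $x$.*

*Hence every problem $\exists\mathrm{Trans}^{\bowtie}_*$ is undecidable, already for one fixed chain with one parameter.*

The proof rests on a way to store integers in the roundings of the powers of a real number.

**Lemma 10 (Coding lemma).** *For every $m$, there are a finite set $\mathcal I$ of positive integers and polynomials $R_0,\dots,R_m\in\mathbb Z[n_k:k\in\mathcal I]$, homogeneous of a common degree $b\ge2$, with the following property. For all real $\kappa>0$ and all $a\in\mathbb Z^{m+1}$, there is a constant $C$ such that for arbitrarily large real $y$, some $n\in\mathbb Z^{\mathcal I}$ satisfies*
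$$|\kappa y^k-n_k|\le Cy^{-2}\quad(k\in\mathcal I),\qquad R_j(n)=a_j\quad(0\le j\le m).$$

The full proof is in Appendix A.1. It places $y$ very close to a fraction $p/q$ whose numerator and denominator are themselves among the $n_k$. Consecutive powers of $y$ then almost satisfy the linear recurrence with characteristic polynomial $(qz-p)^L$. The $R_j$ are the amounts by which the *rounded* powers violate this recurrence, and these amounts can be prescribed.

Homogeneity matters because sines let us recover $\pi n_k$, but not $n_k$ itself.

**Lemma 11.** *For every r.e. set $E$, there are $y_0\ge1$ and a rational polynomial $G(t,y)$ in the functions $t$, $ty^k$, $\sin ty^k$, $\cos ty^k$ $(k\ge1)$ such that $G(0,y)$ is a negative rational constant and, for every integer $t\ge1$:*

- *if $t\notin E$, then $G(t,y)\le-1$ for all $y\ge y_0$;*
- *if $t\in E$, then $G(t,y)\ge1$ for arbitrarily large $y$.*

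*Proof.* Let $P(t,a_1,\dots,a_m)$ represent $E$ as in the DPRM theorem. Let $\widehat P(t,a_0,\dots,a_m)$ be a homogenisation of $P$ in the variables $a$, of degree $D\ge1$. Take $\mathcal I$, $R_j$ and $b$ from Lemma 10, and let $c$ be the integer nearest to $\pi^b$. For $\varphi\in\mathbb R^{\mathcal I}$, put
$$U_0(\varphi)=R_0(\varphi)-c,\qquad U_1(t,\varphi)=\widehat P\bigl(t,R_0(\varphi),\dots,R_m(\varphi)\bigr).$$
For integer $t$ and $n\in\mathbb Z^{\mathcal I}$, homogeneity gives two facts.

1. If $R_0(n)=1$, then $|U_0(\pi n)|\le\frac12$. Otherwise $|U_0(\pi n)|\ge\pi^b-\frac12>9$.
2. If $\widehat P(t,R(n))=0$, then $U_1(t,\pi n)=0$. Otherwise $|U_1(t,\pi n)|\ge\pi^{bD}>9$.

Let $A_J$ be the Taylor polynomial of $\frac12\arcsin$ at $0$, truncated below degree $J$. Its coefficients are rational. Define
$$\varphi_k=ty^k-A_J(\sin2ty^k),\qquad G=2-\sum_{k\in\mathcal I}(ty\sin ty^k)^2-U_0(\varphi)^2-U_1(t,\varphi)^2 .$$
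Then $G(0,y)=2-c^2<0$.

To choose $J$, suppose that $t\ge1$, that $y$ is large, and that
$$|\sin ty^k|\le2/(ty)\quad\text{for all }k\in\mathcal I.\tag{1}$$
Write $ty^k=\pi n_k+\theta_k$ with $n_k\in\mathbb Z$ and $|\theta_k|\le\pi/2$. Then $|\theta_k|\le\pi/(ty)$, so $\theta_k=\frac12\arcsin(\sin2ty^k)$. It follows that $\varphi_k=\pi n_k+O((ty)^{-J})$.

On the segment from $\varphi$ to $\pi n$, the gradients of $U_0$ and $U_1$ are bounded by a constant times a power of $ty$. The exponent does not depend on $J$. We can therefore fix $J$, and then $y_0$, such that for all $t\ge1$ and $y\ge y_0$, condition (1) implies
$$|U_0(\varphi)-U_0(\pi n)|\le\tfrac14,\qquad|U_1(t,\varphi)-U_1(t,\pi n)|\le\tfrac14.\tag{2}$$

Suppose that $G(t,y)>-1$ for some $y\ge y_0$. Each square in $G$ is then below $3$, so (1) and (2) hold. The two facts give $R_0(n)=1$ and $\widehat P(t,R(n))=0$. Hence $t\in E$.

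Conversely, let $P(t,a_1,\dots,a_m)=0$. Apply Lemma 10 with $\kappa=t/\pi$ and $a_0=1$. For the resulting values of $y$, we have $\sin ty^k=O(y^{-2})$. Thus (1) holds for the large ones, with the integers $n_k$ of the lemma. So $G\ge2-o(1)-(\frac34)^2-(\frac14)^2$, which is eventually at least $1$. ∎

Lemma 8 sums over all complex roots of $x$. We use an exponential weight to single out the positive root.

**Lemma 12.** *For every r.e. set $E$, there is a normalised pencil function $h$ in one parameter such that, for every integer $t\ge1$:*

- *if $t\notin E$, then $h(t,x)>0$ for all $x\ge0$;*
- *if $t\in E$, then $h(t,x)<0$ for arbitrarily large $x$.*

*Proof.* Take $G$ from Lemma 11. Choose $N\ge3$ such that $G$ uses only exponents $k\le N-2$. By Lemmas 5 and 8,
$$g(t,x)=\sum_{y^N=x}e^{ty^{N-1}}G(t,y)$$
is a pencil function.

Let $t,y\ge1$ be real, and let $\omega\ne1$ be an $N$-th root of unity. Evaluated at $(t,\omega y)$, each function from which $G$ is built has modulus at most $e^{ty^{N-2}}$. So $|G(t,\omega y)|\le Ce^{Cty^{N-2}}$ for a constant $C$. Also $\operatorname{Re}\omega^{N-1}\le\cos(2\pi/N)$. Consequently,
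$$\bigl|e^{-ty^{N-1}}g(t,y^N)-G(t,y)\bigr|\le NC\exp\Bigl(-t\bigl[(1-\cos\tfrac{2\pi}N)\,y^{N-1}-Cy^{N-2}\bigr]\Bigr).$$
Fix an integer $y_1\ge y_0$ such that the right-hand side is at most $\frac12$ for all $y\ge y_1$ and $t\ge1$. In this range, $g(t,y^N)$ has the sign of $G(t,y)$ whenever $|G(t,y)|\ge1$. The value $g_0=g(0,x)$ is a negative rational constant. Put $h(t,x)=g(t,x+y_1^N)/g_0$. ∎

*Proof of Theorem 9.* Apply Lemma 6 and Remark 2 to the function of Lemma 12. By continuity, the witnesses can be taken rational. A non-recursive set $E$ gives undecidability for $<$ and $\le$. Complementing $T$ gives it for $>$ and $\ge$. ∎

**Remark 13.** For non-recursive $E$, the true statements "the probability at time $t$ exceeds $\frac12$ for every rate" are not r.e. So no sound and effective proof system verifies all of them, even for this one chain. The theorem also applies if the parameter is the mean delay $1/x$, ranging over $(0,1)$.

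**Acyclic chains.** Oscillation requires cycles. Without them, we obtain a counterpart of the ETR-completeness theorem of [22].

**Theorem 14.** *On acyclic simple pCTMCs, $\exists\mathrm{Trans}^{\le}_*$ and $\exists\mathrm{Trans}^{\ge}_*$ are $\mathrm{ETR}_{\exp}$-complete.*

*Proof.* Membership is Proposition 3. For hardness, the usual introduction of auxiliary variables turns an existential sentence into a conjunction of equations $v=1$, $u+v=w$, $uv=w$ and $v=\exp(w)$. Write each variable as a difference of two positive parameters. The last kind of equation becomes $(v^+-v^-)e^{-w^+}=e^{-w^-}$. Add an equation $x_1=1$ in a fresh parameter.

Summing the squares of all the equations gives a non-negative polynomial $F(x,e^{-x})$ of degree at most four, with $F(0,\mathbf 1)\ge1$. The function
$$h(t,x)=F(tx,e^{-tx})/F(0,\mathbf 1)$$
is a normalised triangular pencil function. In the chain of Lemma 6, $\Pr(\lozenge^{=1}T)\le\frac12$ holds iff $F(x,e^{-x})=0$.

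Each monomial of $F$ needs dimension at most $16$. The coefficients of $F$ and the number $F(0,\mathbf 1)$ are polynomially bounded integers. Hence Lemma 6 and Remark 2 take polynomial time. Complementing $T$ handles $\ge$. ∎

## 6 The complexity of time-bounded reachability

### 6.1 Two parameters

**Theorem 15.** *Every problem $\exists\mathrm{Reach}^{\bowtie}_*$ is undecidable for simple pCTMCs with two parameters and a fixed number of states.*

Lemma 6 relies on runs that leave the target again, so it does not apply directly. We first pass to the expected time spent in a set. For a pCTMC $\mathcal D$ with a rational initial *distribution* and a set $U$ of states, write
$$B(t,x)=\int_0^t\Pr\nolimits_{\mathcal D[x]}(\lozenge^{=s}U)\,ds-\frac t2 .$$

**Lemma 16.** *For every normalised pencil function $h$ in one parameter, there are $\mathcal D$ and $U$ such that $B(t,x)$ and $h(t,x)$ have the same sign for all $t>0$ and $x\ge0$.*

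*Proof.* By Lemma 5, the functions $h_1=h$, $h_2=h+t\,\partial_th$ and $h_3=h-(1+x)th$ are normalised pencil functions. Apply Lemma 6 to all three with a common $\beta$, and complement the target of the first chain. Let $\mathcal D$ start in the three chains with probabilities proportional to $\beta,1,\beta$. Let $U$ be the union of their targets. With $\Lambda=\beta(1+x)$,
$$\Pr(\lozenge^{=t}U)-\frac12=\frac{e^{-\Lambda t}(-\beta h_1+h_2+\beta h_3)}{4\beta+2}=\frac{\partial_t\bigl(te^{-\Lambda t}h\bigr)}{4\beta+2}.$$
Thus $B(t,x)=te^{-\Lambda t}h(t,x)/(4\beta+2)$. ∎

The second parameter drives a device that inspects $\mathcal D$ very rarely, at an almost uniformly distributed moment.

**Lemma 17.** *Let $t\ge1$ and $c$ be integers with $|c|\le t^2+7$. From $\mathcal D$ and $U$ one can construct a pCTMC with an additional parameter $z$ and a target state $\top$ such that, with $Z=z+2(t^2+7)$ and for all $x,z\ge0$,*
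$$\Pr(\lozenge^{\le t}\top)=\frac12+\frac{B(t,x)}{4Z}+\frac{c-r}{Z^2}\qquad\text{for some }0\le r\le t^2+6.$$
*Only the constant terms of its rates depend on $t$ and $c$.*

*Proof.* Let $\alpha$ be the initial distribution of $\mathcal D$. We use an initial state $s_0$, a state $s_1$, and absorbing states $\top$ and $\bot$. For each state $j$ of $\mathcal D$ we add $(j,\mathrm{idle})$ and $(j,\mathrm{armed})$. In these pairs, the first component moves as in $\mathcal D$. The other transitions are as follows.

| From | To | Rate |
|---|---|---|
| $s_0$ | $\top$ | $Z/2-t/8-1/2$ |
| $s_0$ | $\bot$ | $Z/4+t/8-1/2$ |
| $s_0$ | $s_1$ | $1$ |
| $s_0$ | $(j,\mathrm{idle})$ | $\alpha_jZ/4$ |
| $s_1$ | $\top$ | $Z/2+c$ |
| $s_1$ | $\bot$ | $Z/2-c$ |
| $(j,\mathrm{idle})$ | $(j,\mathrm{armed})$ | $1$ |
| $(j,\mathrm{armed})$ | $(j,\mathrm{idle})$ | $Z-1$ |
| $(j,\mathrm{armed})$ | $\top$ if $j\in U$, else $\bot$ | $1$ |

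As affine forms in $z$, all these rates have non-negative coefficients. Both $s_0$ and $s_1$ have exit rate $Z$.

The probability of eventually reaching $\top$ without entering $\mathcal D$ is $\frac12-\frac t{8Z}+\frac c{Z^2}$. Such runs make at most two jumps, each after a delay of rate $Z$. The sum of two such delays has second moment $6/Z^2$. By Markov's inequality, the deadline removes probability at most $6/Z^2$.

With probability $\frac14$ the chain enters $\mathcal D$, after an independent delay of rate $Z$. Let $i(s)$ and $a(s)$ be the probabilities of being idle and armed $s$ time units later. The second component evolves independently of the first. These runs therefore contribute
$$\frac14\int_0^ta(s)\,\bigl(1-e^{-Z(t-s)}\bigr)\Pr\nolimits_{\mathcal D[x]}(\lozenge^{=s}U)\,ds.\tag{3}$$
From $a'=i-Za$ and $a(0)=0$ we get $a\le1/Z$. On $[0,t]$ we thus have $i(s)=1-a(s)-\int_0^sa\ge1-(1+t)/Z$. In turn,
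$$a(s)\ge\Bigl(1-\frac{1+t}Z\Bigr)\frac{1-e^{-Zs}}Z .$$
Hence
$$0\le\frac1Z-a(s)\bigl(1-e^{-Z(t-s)}\bigr)\le\frac1Z\Bigl(\frac{1+t}Z+e^{-Zs}+e^{-Z(t-s)}\Bigr).$$
Integrating, (3) falls short of $\frac1{4Z}\bigl(\frac t2+B(t,x)\bigr)$ by an amount between $0$ and $(t^2+t+2)/(4Z^2)\le t^2/Z^2$. Adding the two contributions proves the lemma. ∎

*Proof of Theorem 15.* Fix a non-recursive r.e. set $E$. Take $h$ from Lemma 12, and $\mathcal D$ and $U$ from Lemma 16. Given $t$, apply Lemma 17 with $c=t^2+7$.

If $t\notin E$, then $B(t,x)>0$ for all $x\ge0$. The probability then exceeds $\frac12$ for all $x,z\ge0$. If $t\in E$, then $B(t,x)<0$ for some $x>0$. For this $x$ and large $z$, the probability is below $\frac12$. This settles $<$ and $\le$.

For $>$ and $\ge$, complement $U$, which negates $B$, and take $c=-1$. In both cases, Remark 2 yields a simple pCTMC whose number of states does not depend on $t$. ∎

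### 6.2 One parameter

The second parameter is needed, unless Schanuel's conjecture fails.

**Theorem 18.** *Given a pCTMC with one parameter, a target $T$ and a rational $t>0$, one can compute $x_0$ such that $\Pr_{\mathcal C[x]}(\lozenge^{\le t}T)-\frac12$ has a constant non-zero sign for $x\ge x_0$. Under Schanuel's conjecture, every problem $\exists\mathrm{Reach}^{\bowtie}_*$ is decidable for one parameter.*

The first assertion is unconditional. For large $x$, the probability is a power series in $1/x$ plus an exponentially small term. That term could determine the sign only if the series were identically $\frac12$. By Lindemann–Weierstrass, the time-unbounded reachability probability would then be $\frac12$. The time-bounded probability would be strictly smaller. The full proof is in Appendix A.2.

## 7 Approximate reachability

We finally allow an error tolerance. As in Ross's method [21], we replace the deadline by a sum of $k$ exponential delays. The point is that the resulting error can be bounded independently of the rates.

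**Theorem 19.** *There is an absolute constant $C$ such that for every generator $Q$ on $n$ states, all $s$ and $T$, all $t>0$ and all $k\ge2$,*
$$\bigl|e_s^\top e^{tQ}\mathbf 1_T-e_s^\top(I-tQ/k)^{-k}\mathbf 1_T\bigr|\le\frac{Cn^6}{k-1}.$$
*The gap versions of $\exists\mathrm{Trans}^{\bowtie}_*$ and $\exists\mathrm{Reach}^{\bowtie}_*$ are in ETR, and in P for a fixed number of parameters.*

The following estimate is proved in Appendix A.3.

**Lemma 20.** *For an absolute constant $C$, the function $f(t)=e_s^\top e^{tQ}\mathbf 1_T$ satisfies $t^2|f''(t)|\le Cn^6$ for all $t>0$.*

*Proof of Theorem 19.* Let $\tau$ be a sum of $k$ independent exponential delays of rate $k/t$. Then $\mathbb E\tau=t$ and $\mathbb Ef(\tau)=e_s^\top(I-tQ/k)^{-k}\mathbf 1_T$. By Lemma 20, both functions $\pm f(t)-Cn^6\ln t$ are convex. Jensen's inequality gives
$$|\mathbb Ef(\tau)-f(t)|\le Cn^6\,\mathbb E\ln(t/\tau)\le Cn^6\bigl(\mathbb E(t/\tau)-1\bigr)=\frac{Cn^6}{k-1}.$$

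Choose $k=O(n^6/\varepsilon)$ so that the error is at most $\varepsilon/4$. It now suffices to test whether the approximation can meet the threshold with margin $\varepsilon/2$. The equations $w_0=\mathbf 1_T$ and $(I-tQ(x)/k)w_{j+1}=w_j$ express this as an existential sentence of polynomial size.

For a fixed number of parameters, Cramer's rule computes the approximation as a rational function of $x$ in polynomial time. The test is then a sentence with a fixed number of variables. ∎

## 8 Conclusions

Exact parameter synthesis is undecidable for continuous-time Markov chains. It becomes so at one parameter for transient reachability, and by two parameters for time-bounded reachability. The lower bounds carry over to every model that contains simple pCTMCs, including parametric continuous-time decision processes and Markov automata. Approximate synthesis, in contrast, stays within ETR.

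Our reductions need an exact threshold and rates that range over an unbounded set. We have not settled unconditional decidability over compact boxes of rates. We also do not know the complexity of the case in which each parameter labels only one transition.

## A Full proofs

### A.1 Transient reachability: proof of Lemma 10

Put
$$L=2m+3,\qquad K=L+m,\qquad W=8K,\qquad d=(2L-1)W,$$
and let $\mathcal I=\{7,8\}\cup\{d,\dots,d+K\}$. Define
$$R_j(n)=\sum_{i=0}^L\binom Li\,n_7^{\,i}\,(-n_8)^{L-i}\,n_{d+j+i}\qquad(0\le j\le m).$$
These polynomials are homogeneous of degree $b=L+1$.

Fix $\kappa$ and $a$, and let $Y$ be a sufficiently large integer. We construct a suitable $y=\Theta(Y)$. Implied constants may depend on $m$, $\kappa$ and $a$, but not on $Y$.

**Step 1: a rational base point.** We find coprime integers $q=\Theta(Y^7)$ and $p=\Theta(Y^8)$ such that $\rho=p/q$ satisfies
$$\kappa\rho^7=q+O(Y^{-3}),\qquad\kappa\rho^8=p+O(Y^{-2}).\tag{4}$$

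Let $f(u)=\kappa^{-1/7}u^{8/7}$, and let $\nu=\Theta(Y^7)$ solve $f'(\nu)=Y$. Put $\psi(u)=f(u)-Yu$. Then $\psi(\nu)=-f(\nu)/7$ and $\psi'(\nu)=0$, and $\psi''=\Theta(Y^{-6})$ on $[\nu,2\nu]$. So $\psi$ increases by $2$ on an interval that starts at $\nu$ and has length $O(Y^3)$. On this interval, $0\le\psi'=O(Y^{-3})$.

Let $j_0=\lceil\psi(\nu)\rceil$, so that $|j_0|=\Theta(Y^8)$. There is a subinterval $J$ of length $\Omega(Y)$ on which $j_0\le\psi\le j_0+Y^{-2}$.

Let $\omega$ be the number of distinct prime factors of $j_0$. By inclusion–exclusion, $J$ contains at least $|J|2^{-\omega}-2^\omega$ integers coprime to $j_0$. This number is positive, because $2^\omega=Y^{o(1)}$ by the divisor bound. Take such an integer $q$, and put $p=Yq+j_0$.

Then $\gcd(p,q)=1$ and $|p-f(q)|\le Y^{-2}$. Hence
$$\kappa\rho^7=q\,(p/f(q))^7=q\,(1+O(Y^{-10})).$$
This is the first estimate in (4). Multiplying by $\rho=\Theta(Y)$ gives the second.

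**Step 2: an integer vector with the prescribed values.** Index $\mathbb R^{K+1}$ by $0,\dots,K$, and define $\Delta:\mathbb R^{K+1}\to\mathbb R^{m+1}$ by
$$(\Delta w)_j=\sum_{i=0}^L\binom Liq^i(-p)^{L-i}w_{j+i}.$$
The first $m+1$ columns of $\Delta$ form a triangular matrix with diagonal entries $(-p)^L$. The last $m+1$ columns form one with diagonal entries $q^L$. These two minors are coprime, so $\Delta$ maps $\mathbb Z^{K+1}$ onto $\mathbb Z^{m+1}$. Choose an integer vector $w^*$ with $\Delta w^*=a$.

There is also a small *real* solution $\eta$ of $\Delta\eta=a$. Put $\eta_i=0$ for $i>m$, and for $j=m,\dots,0$ put
$$\eta_j=(-p)^{-L}a_j-\sum_{i=1}^L\binom Li(-\rho)^{-i}\eta_{j+i}.$$
Then $\eta=O(p^{-L})=O(Y^{-2})$, and $w^*-\eta\in\ker\Delta$.

If $g$ is a real polynomial of degree below $L$, its $L$-th difference vanishes. So $(\rho^ig(d+i))_{i}\in\ker\Delta$. The kernel has dimension $L$, and hence each of its vectors $w$ has this form for a unique $g$. Define a linear functional on the kernel by $\lambda(w)=g(0)$.

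We claim that the integer vectors of the kernel have finely spaced $\lambda$-values. For $r\in\{0,L-1\}$, let $g_r$ be the monic polynomial whose roots are the $L-1$ numbers $d+i$ with
$$i\in\{0,\dots,K\}\setminus\{r,\dots,r+m+1\}.$$
The kernel vector with entries $q^{m+1}\rho^{i-r}g_r(d+i)$ is integral, since its entries vanish unless $0\le i-r\le m+1$. Its $\lambda$-value is $q^{m+1}\rho^{-r}g_r(0)$. Here $g_r(0)$ is a non-zero integer that does not depend on $Y$.

Since $p^{L-1}$ and $q^{L-1}$ are coprime, some integer combination of these two vectors has $\lambda$-value
$$g_0(0)\,g_{L-1}(0)\,\frac{q^{m+1}}{p^{L-1}} .$$
This number is non-zero. Its size is $O(Y^{-9m-9})=O(Y^{-K-2})$, as $K=3m+3$.

Put $A=\kappa\rho^d$. After adding an integer multiple of this combination to $w^*$, we may assume that $\lambda(w^*-\eta)=A+O(Y^{-K-2})$. Expanding in the binomial basis, we obtain real numbers $\gamma_l$ with
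$$w_i^*=\eta_i+\rho^i\sum_{l=0}^{L-1}\gamma_l\binom{d+i}l,\qquad\gamma_0=A+O(Y^{-K-2}).\tag{5}$$

**Step 3: moving away from the base point.** Let $s=\sigma Y^{-2W}$ with $\sigma\in[1,2]$. We choose $\sigma$ and integers $k_l$ such that
$$As^l=\gamma_l+k_lq^K+O(Y^{-K-2})\qquad(1\le l\le L-1).\tag{6}$$

The function $F_l(\sigma)=As^l$ is increasing, with derivative $\Theta(Y^{d-2Wl})$. Start with $J_L=[1,2]$. For $l=L-1,\dots,1$, choose an integer $k_l$ and an interval $J_l\subseteq J_{l+1}$ with
$$F_l(J_l)=[\gamma_l+k_lq^K,\ \gamma_l+k_lq^K+Y^{-K-2}].$$
This is possible whenever $F_l(J_{l+1})$ has length at least $q^K+1=O(Y^{7K})$.

For $l=L-1$, that length is $\Theta(Y^W)=\Theta(Y^{8K})$. For smaller $l$, we have $F_l'=\Theta(Y^{2W})F_{l+1}'$, so the length is $\Theta(Y^{2W-K-2})=\Theta(Y^{15K-2})$. Both suffice. Any $\sigma\in J_1$ satisfies (6).

Moreover, for $l\ge L$,
$$As^l=O(Y^{-W})=O(Y^{-K-2}).\tag{7}$$

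**Step 4: conclusion.** Put $y=\rho(1+s)$, $n_7=q$ and $n_8=p$. For $0\le i\le K$, put
$$n_{d+i}=w_i^*+q^K\rho^i\sum_{l=1}^{L-1}k_l\binom{d+i}l .$$
The vector added to $w^*$ is integral and lies in $\ker\Delta$. Hence $R_j(n)=(\Delta w^*)_j=a_j$.

By the binomial theorem,
$$\kappa y^{d+i}=\rho^i\sum_{l=0}^{d+i}As^l\binom{d+i}l .$$
Comparing terms by means of (5), (6) and (7) gives
$$\kappa y^{d+i}-n_{d+i}=\rho^i\,O(Y^{-K-2})-\eta_i=O(Y^{-2}).$$
Finally, $s=O(Y^{-10})$. So (4) gives $\kappa y^k-n_k=O(Y^{-2})$ for $k=7,8$ as well. Since $y=\Theta(Y)$, the lemma follows. ∎

### A.2 Time-bounded reachability: proof of Theorem 18

Make $T$ absorbing. Write the generator as $Q=Q_0+xQ_1$, where $Q_0$ and $Q_1$ are generators. Let $p(x)$ be the time-bounded reachability probability and $p_\infty(x)$ the time-unbounded one. On $x>0$, the latter is a computable rational function.

Suppose first that $p_\infty\equiv\frac12$. For every $x>0$, with positive probability the chain stays in its initial state until time $t$ and reaches $T$ afterwards. So $p(x)<\frac12$, and we take $x_0=1$. In the next three paragraphs, assume that $p_\infty\not\equiv\frac12$.

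**Slow eigenvalues.** Choose a rational basis in which $Q_1=\operatorname{diag}(0,H)$, where all eigenvalues of $H$ have negative real part. Write $Q_0=(A_{ij})$ in the corresponding blocks, and put $\epsilon=1/x$. Then
$$zI-Q=\begin{pmatrix}I&0\\0&xI\end{pmatrix}\Phi(z,\epsilon),\qquad\Phi(z,\epsilon)=\begin{pmatrix}zI-A_{11}&-A_{12}\\-\epsilon A_{21}&\epsilon(zI-A_{22})-H\end{pmatrix}.$$
Take a rational $r$ above the spectral radius of $A_{11}$. For some $\epsilon_0>0$, the matrix $\Phi$ is invertible whenever $|z|=r$ and $|\epsilon|\le\epsilon_0$. Hence
$$S(\epsilon)=\frac1{2\pi i}\oint_{|z|=r}e^{tz}\,e_{s_\iota}^\top(zI-Q)^{-1}\mathbf 1_T\,dz$$
extends holomorphically to $|\epsilon|\le\epsilon_0$. Quantifier elimination computes $\epsilon_0$ and a bound on $\Phi^{-1}$, and thus a bound on $|S|$. By the argument principle, the circle encloses exactly $\dim\ker Q_1$ eigenvalues of $Q$.

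Each Taylor coefficient of $S$ is a sum of residues of $e^{tz}$ times a computable function in $\mathbb Q(z)$. Its sign is therefore computable by Lindemann–Weierstrass.

**Fast eigenvalues.** Fix a rational rectangle $\Gamma$ in the open left half-plane that encloses the spectrum of $H$. For small $\epsilon$, it encloses exactly $\dim H$ eigenvalues of $Q_1+\epsilon Q_0$. The resolvent of this matrix has a computable uniform bound on $\Gamma$.

For large $x$, the rectangle $x\Gamma$ lies outside the circle and so encloses all the remaining eigenvalues of $Q$. Integrating over it gives
$$|p(x)-S(1/x)|\le Ce^{-\delta x}\qquad(x\ge x_1),$$
with computable positive constants $C$, $\delta$ and $x_1$.

**The eventual sign.** Take a large rational $x$ with $p_\infty(x)\ne\frac12$. The residue at $z=0$ in the integral defining $S$ is $p_\infty(x)$. Thus
$$S(1/x)=p_\infty(x)+\sum_\mu\alpha_\mu e^{t\mu},$$
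with distinct non-zero algebraic $\mu$ and algebraic $\alpha_\mu$. By Lindemann–Weierstrass, $S(1/x)\ne\frac12$.

So $S-\frac12$ has a first non-zero Taylor coefficient, which we find by search. Cauchy's estimates bound the rest of the series. Together with the bound on $|p-S|$, this yields a computable $x_0$ beyond which $p-\frac12$ has the sign of that coefficient.

**The interval $[0,x_0]$.** Now assume Schanuel's conjecture. The function $f=p-\frac12$ is entire and not identically zero, and all its derivatives are computable.

Let $\chi(x,z)$ be the monic square-free part of the characteristic polynomial of $tQ(x)$. Let $\mathcal F$ consist of $0$ and the finitely many zeros of the discriminant of $\chi$ with respect to $z$. These points are algebraic. At each of them, Lindemann–Weierstrass decides which derivatives of $f$ vanish.

Away from $\mathcal F$, the roots $\mu_i$ of $\chi$ are locally analytic in $x$, with $\mu_i'=-\chi_x/\chi_z$. By the residue formula, each $f^{(j)}$ is a computable rational function of $x$, the $\mu_i$ and the $e^{\mu_i}$. Its denominator can be taken to be a product of differences $\mu_i-\mu_{i'}$ with $i\ne i'$.

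Let $\xi\notin\mathcal F$ be a zero of $f$ of order $j$. It is a simple zero of $f^{(j-1)}$. Together with the $\mu_i$, it is therefore a non-singular solution of the square system formed by the equations $\chi(x,\mu_i)=0$ and the vanishing of the numerator of $f^{(j-1)}$. Such solutions can be enumerated, and Richardson's test decides which derivatives of $f$ vanish at each.

We can consequently enumerate rational open intervals, each with one of two certificates:

- $f$ has no zero in the interval; or
- $f$ has a zero $\xi$ of order $j$ in the interval, and $f^{(j)}$ has no zero there.

In the second case, Taylor's theorem shows that $\xi$ is the only zero and gives the signs on both sides of it. Every real point lies in such an interval. By compactness, the enumeration eventually covers $[0,x_0]$. This determines the signs that $f$ takes on $[0,\infty)$ and on $(0,\infty)$, and so decides all the problems. ∎

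### A.3 Approximate reachability: proof of Lemma 20

We may assume $n\ge2$. Consider the rational function
$$r(z)=z\,e_s^\top(zI-Q)^{-1}\mathbf 1_T .$$
It is bounded near $0$ and near $\infty$. It has at most $n$ poles, counted with multiplicity, and all are non-zero eigenvalues of $Q$. By the theorem of Dmitriev and Dynkin [9], such eigenvalues satisfy $|\arg(-z)|\le\frac\pi2-\frac\pi n$.

The function $r(z)/z$ is the Laplace transform of $f$, and $0\le f\le1$. Hence $|r(z)|\le|z|/\operatorname{Re}z$ for $\operatorname{Re}z>0$.

Put $\delta=1/(4n^2)$. The map $w=(-z)^{\pi/(\pi+2\delta)}$ sends the sector $|\arg(-z)|<\frac\pi2+\delta$ onto the right half-plane. On the boundary of this sector, $|r|\le1/\sin\delta$. Let $w_j$ be the images of the poles. Apply the maximum principle to $r\prod_j(w-w_j)/(w+\overline{w_j})$. This gives
$$|r(z)|\le\frac1{\sin\delta}\prod_j\left|\frac{w+\overline{w_j}}{w-w_j}\right| .$$

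Let $\Gamma$ consist of the two rays $|\arg(-z)|=\frac\pi2-\delta$. For $z\in\Gamma$, put $\alpha=\frac\pi2-|\arg w|$ and $\alpha_j=\frac\pi2-|\arg w_j|$. Then $\alpha\le2\delta$ and $\alpha_j\ge\pi/n$. So the angle between $w$ and $w_j$ is at least $\alpha_j/2$. It follows that $|w-w_j|^2\ge4|w||w_j|\sin^2(\alpha_j/4)$, and
$$\left|\frac{w+\overline{w_j}}{w-w_j}\right|^2=1+\frac{4\operatorname{Re}w\,\operatorname{Re}w_j}{|w-w_j|^2}\le1+\frac{\alpha\,\alpha_j}{\sin^2(\alpha_j/4)}=1+O(1/n).$$
There are at most $n$ factors. Therefore $|r|=O(n^2)$ on $\Gamma$, with an absolute constant.

All poles lie to the left of $\Gamma$, where $e^{tz}$ decays exponentially. The residue theorem gives
$$f''(t)=\frac1{2\pi i}\int_\Gamma z\,e^{tz}\,r(z)\,dz .$$
Hence
$$|f''(t)|\le O(n^2)\int_0^\infty u\,e^{-tu\sin\delta}\,du=\frac{O(n^2)}{t^2\sin^2\delta}=\frac{O(n^6)}{t^2}.\qquad∎$$
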